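\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{{\bf x}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\title{Exact renormalization and nonuniversal scaling of intermittency in coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the renormalization equation for intermittency in any number of coupled one-dimensional maps, without truncation or reduction. Every smooth fixed map is a linear projection followed by the time-one map of a homogeneous vector field. We prove convergence to these fixed maps and find all their eigenvalues. At an end of a critical line segment the fixed map contains an exactly marginal parameter, and this parameter enters the critical exponents. For an open class of global couplings and a smooth reinjection density, the mean laminar duration scales as $\epsilon^{-\mu}$ with $\mu$ varying continuously from $0$ to $1/2$. The scaling laws of all moments are also obtained. For linearly coupled quadratic maps, the two ends of one critical segment have $\mu=1/2$ and $\mu=0$.
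\end{abstract}

\pacs{05.45.-a, 05.70.Jk}
\keywords{Renormalization, Intermittency, Coupled maps, Nonuniversal exponents}
\maketitle

At a small distance $\epsilon$ from a saddle-node bifurcation, orbits of a one-dimensional (1D) map alternate between long laminar phases and short bursts \cite{PM}. For a quadratic tangency the mean laminar duration grows as $\epsilon^{-\mu}$ with $\mu=1/2$ \cite{PM,HHS}. This exponent was later explained by a doubling renormalization, whose fixed function and eigenvalues are known exactly \cite{HNS}. The idea of generating such fixed functions by differential equations appears in Ref.~\cite{HR} and, for area-preserving maps, in Ref.~\cite{Zisook}.

Kim carried this theory over to coupled maps. With an operator truncated at quadratic order, he found two fixed maps, called $I$ and $E$, and associated them with the interior and the ends of a critical line segment \cite{Kim1}. He then treated $N$ globally coupled maps and any even tangency order by a reduced operator, which retains only the linearization across the synchronization line \cite{Kim2}. The equation for the full fixed map was left unsolved. Both works consider synchronous orbits, obtain $\mu=1/2$, and conclude that the two ends of a segment behave alike. Here we solve the full equation and use the solution to study orbits off the synchronization line, for which neither conclusion holds in general.

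Consider $N\ge2$ identical coupled 1D maps,
\begin{equation}
x_i'=f(x_i)+g_i(\bx),\qquad g_i(x,\dots,x)=0,\qquad i=1,\dots,N,
\label{model}
\end{equation}
where the prime denotes the next iterate. We call the coupling global if the map commutes with all permutations of the $x_i$. Put
\begin{equation}
X=\frac1N\sum_i x_i,\qquad Y_i=x_i-X,\qquad |Y|^2=\frac1N\sum_iY_i^2 .
\end{equation}
The vector $Y$ ranges over a space of dimension $d=N-1$, whose inner product and volume are those of the norm $|Y|$. The synchronization line $Y=0$ is invariant. For a global coupling, a synchronous orbit of period $p$ has a tangential Floquet multiplier $\lambda_1$ and a $d$-fold transversal multiplier $\lambda_2$. A critical line segment is a parameter interval on which $\lambda_1=1$ and $|\lambda_2|\le1$. At its ends $\lambda_2=\pm1$.

We obtain three results. Theorem 1 gives all fixed maps and proves convergence to them, and Theorem 2 gives all eigenvalues. These two need no symmetry. Theorem 3 gives the scaling of the laminar duration near an end, where the exponent turns out to be nonuniversal.

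Let $T$ be the $p$th iterate of the map (\ref{model}), with a point of the periodic orbit as origin. For an integer tangency order $z\ge2$, the renormalization operator is
\begin{equation}
(\cR T)(\bx)=\alpha\,T\big(T(\bx/\alpha)\big),\qquad \alpha=2^{1/(z-1)} .
\end{equation}
We write $\varphi^t_V$ for the flow of a vector field $V$, and $\varphi_V=\varphi_V^1$.

Suppose that the powers of a matrix $L$ are bounded. Let $P$ be its spectral projection for the eigenvalues of modulus one. For a polynomial map $Q$, define a vector field on the range of $P$ by
\begin{equation}
V=\lim_{m\to\infty}\frac1m\sum_{j=0}^{m-1}Q_j,\qquad Q_j(v)=L^{-j-1}PQ(L^jv),
\label{avg}
\end{equation}
the inverses being taken on that range. We need a discrete form of first-order averaging \cite{SVM}.

{\it Lemma.} Let $S_h=L+hQ+hr_h$, where $r_h\to0$ uniformly on bounded sets as $h\to0$. Then
\begin{equation}
S_h^j(\bx)=L^j\varphi_V^{jh}(P\bx)+L^j(1-P)\bx+O(h+\|r_h\|),
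\label{euler}
\end{equation}
uniformly for $jh\le t$ and for $\bx$ in a compact set on which $\varphi_V^t\circ P$ is defined. Here $\|r_h\|$ is the supremum over a sufficiently large ball.

{\it Proof.} Put $\bx_j=S_h^j(\bx)$, $s_j=(1-P)\bx_j$ and $v_j=L^{-j}P\bx_j$. While $\bx_j$ remains in the ball,
\[
s_j=L^js_0+O(h),\qquad v_{j+1}=v_j+hQ_j(v_j)+O(h|s_j|+h\|r_h\|),
\]
and $L^js_0$ decays geometrically. On the range of $P$ the matrix $L$ is diagonalizable with unimodular eigenvalues. Hence $Q_j-V$ is a finite sum $\sum_\omega\omega^jQ^{(\omega)}$ with $|\omega|=1$ and $\omega\ne1$. The polynomials $H_j=\sum_\omega\omega^jQ^{(\omega)}/(\omega-1)$ have bounded coefficients and satisfy $H_{j+1}-H_j=Q_j-V$. Therefore $\tilde v_j=v_j-hH_j(v_j)$ obeys
\[
\tilde v_{j+1}=\tilde v_j+hV(\tilde v_j)+O(h^2+h|s_j|+h\|r_h\|).
\]
This is Euler's scheme for $V$, with errors of total size $O(h+\|r_h\|)$. Gronwall's inequality gives Eq.~(\ref{euler}), which in turn keeps $\bx_j$ in the ball. $\square$

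{\it Theorem 1.} (a) Let $T(\bx)=L\bx+Q(\bx)+o(|\bx|^z)$, where $Q$ is a homogeneous polynomial of degree $z$ and the powers of $L$ are bounded. Then
\begin{equation}
\cR^nT-L^{2^n}\circ\varphi_V\circ P\to0
\label{conv}
\end{equation}
uniformly on a fixed ball about the origin. The error is $O(\alpha^{-n})$ if $T$ is of class $C^{z+1}$. In particular, $\cR^nT\to\varphi_V\circ P$ if the unimodular eigenvalues of $L$ are real.

(b) The germs of class $C^z$ with $T(0)=0$ and $\cR T=T$ are exactly
\begin{equation}
T^*=\varphi_V\circ P,
\label{fixed}
\end{equation}
where $P$ is any linear projection and $V$ is any homogeneous polynomial vector field of degree $z$ on its range.

{\it Proof.} Take $h=2^{-n}$ and $S_h(\bx)=\alpha^nT(\bx/\alpha^n)$. Then $S_h=L+hQ+hr_h$ with $r_h\to0$, and $r_h=O(\alpha^{-n})$ in the $C^{z+1}$ case. Since $\cR^nT=S_h^{1/h}$, the Lemma gives (a).

Homogeneity implies $\alpha\varphi_V^2(v/\alpha)=\varphi_V(v)$, so the maps (\ref{fixed}) are fixed. Conversely, let $\cR T=T$. The linear part satisfies $L^2=L$, so $L=P$. Suppose that the lowest nonlinear term $Q$ has degree $k<z$. Then
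\[
Q\circ P+PQ=\alpha^{k-1}Q .
\]
The operations $Q\mapsto Q\circ P$ and $Q\mapsto PQ$ are commuting projections, so their sum has no eigenvalues other than $0,1,2$. Since $1<\alpha^{k-1}<2$, no such term exists, and (a) applies to $T$.

Choose a norm with $\|P\|\le1$, and a small ball on which $\cR T=T$ and which $T(\cdot/\alpha)$ maps into itself. Induction gives $T^{2^n}(\bx/\alpha^n)=T(\bx)/\alpha^n$ on this ball for every $n$. Letting $n\to\infty$ in Eq.~(\ref{conv}) yields $T=\varphi_V\circ P$. $\square$

The condition on $L$ in (a) cannot be dropped, because otherwise the linear parts $L^{2^n}$ of $\cR^nT$ are unbounded.

Consider now a global coupling with $z=2$. On a critical segment the symmetry forces the expansion
\begin{equation}
X'=X+CX^2+F|Y|^2+\cdots,\qquad Y'=\lambda_2(Y+EXY)+B(Y)+\cdots,
\label{jet}
\end{equation}
where $B_i(Y)$ is a constant multiple of $Y_i^2-|Y|^2$. Thus $B=0$ for $N=2$. A projection commuting with all permutations acts on $Y$ as $0$ or $1$. Hence there are just two families of symmetric fixed maps with $\lambda_1=1$:
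\begin{align}
I:&\quad T^*(X,Y)=\big(X/(1-CX),\,0\big),\\
E:&\quad T^*=\varphi_V,\qquad V=\big(CX^2+F|Y|^2,\;EXY+B(Y)\big).
\end{align}
By Theorem 1, interior points of a segment converge to an $I$ map and end points to an $E$ map. At an end with $\lambda_2=-1$ the average (\ref{avg}) removes $B$. For $N=2$, the quadratic truncations of these maps are the solutions of Ref.~\cite{Kim1}.

We assume $C\ne0$ and put
\begin{equation}
\kappa=E/C .
\end{equation}
A symmetric change of coordinates acts on the quadratic terms of an $E$ map only by rescaling $X$ and $Y$. It therefore preserves $\kappa$ and the sign of $CF$.

For any $z$, let $V$ equal $(CX^z,EX^{z-1}Y)$ to first order in $Y$. Integrating along $Y=0$ shows that the transversal derivative of $T^*$ is $[f^*(X)/X]^\kappa$, where $f^*$ is the 1D fixed function. This sums the series for the reduced coupling function in Eq.~(3.22) of Ref.~\cite{Kim2}, which was summed there only for $\kappa=0$ and $\kappa=z$.

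We next linearize $\cR$ at a fixed map (\ref{fixed}). A perturbation $u$ is transformed by
\begin{equation}
({\cal L}u)(\bx)=\alpha\,u\big(T^*(\bx/\alpha)\big)+\alpha\,DT^*\big(T^*(\bx/\alpha)\big)\,u(\bx/\alpha).
\end{equation}
We let ${\cal L}$ act on the bounded holomorphic maps of a small complex ball, in a norm with $\|P\|\le1$.

{\it Theorem 2.} The operator ${\cal L}$ is compact, and its nonzero eigenvalues have no Jordan blocks. Their eigenspaces are spanned by the following functions, where $W$ is a homogeneous polynomial of degree $k=0,1,2,\dots$:

(i) $\partial_t(\varphi_{V+tW}\circ P)|_{t=0}$, with eigenvalue $2\alpha^{1-k}$, where $W$ is a vector field on the range of $P$;

(ii) $W\circ T^*-DT^*\,W$, with eigenvalue $\alpha^{1-k}$, where $W\circ P+PW=W$.

{\it Proof.} Both $\bx/\alpha$ and $T^*(\bx/\alpha)$ lie in a ball smaller by a factor $\vartheta<1$, so ${\cal L}$ is compact. The subspace ${\cal H}_k$ of maps that are $O(|\bx|^k)$ is invariant. By the Schwarz lemma, ${\cal L}$ has norm $O(\vartheta^k)$ on it. The nonzero eigenvalues, with their algebraic multiplicities, are therefore those of the blocks ${\cal H}_k/{\cal H}_{k+1}$.

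On such a block ${\cal L}$ acts as $W\mapsto\alpha^{1-k}(W\circ P+PW)$. This is diagonalizable, and its nonzero eigenvalues $2\alpha^{1-k}$ and $\alpha^{1-k}$ belong to the two classes of $W$ in the statement (with $W$ extended as $W\circ P$ in the first class).

It remains to lift these eigenvectors. The operator $\cR$ sends $\varphi_{V+tW}\circ P$ to the same map with $t$ replaced by $2\alpha^{1-k}t$. It sends the conjugate of $T^*$ by ${\rm id}+tW$ to its conjugate by ${\rm id}+\alpha^{1-k}tW$. Differentiation at $t=0$ shows that (i) and (ii) are eigenfunctions. Their leading terms are $W\circ P$ and $W\circ P-PW$. The map $W\mapsto W\circ P-PW$ is an involution of the second class, so every block eigenvector with a nonzero eigenvalue has been lifted. $\square$

The eigenvalue $1$ arises from (i) with $k=z$ and from (ii) with $k=1$. These perturbations change $V$ and $P$ within the family (\ref{fixed}), so every marginal direction is exactly marginal. For symmetric perturbations one takes symmetric $W$. The resulting multiplicities for two maps are listed in Table~\ref{t1}. In particular, the relevant eigenvalues of Ref.~\cite{Kim1} are exact, and there are no others.

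As an example, take $f(x)=1-ax^2$ and
\begin{equation}
g_i=2\big[c+\beta\,\psi(-\tfrac72X)\big](X-x_i),\qquad \psi(s)=s^3+s^2-9s-1 .
\label{example}
\end{equation}
For $N=2$ and $\beta=0$ this is the linear coupling of Ref.~\cite{Kim1}. In the coordinates $(X,Y)$ the map reads
\[
X'=1-aX^2-a|Y|^2,\qquad Y_i'=\big[-2aX-2c-2\beta\psi(-\tfrac72X)\big]Y_i-a(Y_i^2-|Y|^2).
\]
At $a=7/4$ an orbit of period 3 is born. The slopes of $f$ along it satisfy $m_{j+1}=(m_j^2-7)/2$ and are the roots of $\psi$,
\[
m_0\simeq-0.10992,\qquad m_1\simeq-3.49396,\qquad m_2\simeq2.60388 .
\]
The transversal slopes are $n_j=m_j-2c$, so $\lambda_2=-\psi(2c)$ for every $\beta$. With $M_j=\prod_{i<j}m_i$ and $\tilde M_j=\prod_{i<j}n_i$, the chain rule gives
\begin{equation}
C=-a\sum_{j=0}^2\frac{M_j}{m_j},\quad
E=-2a\sum_{j=0}^2\frac{M_j}{n_j}\Big[1-2\beta\frac{d\psi}{ds}(m_j)\Big],\quad
F=-a\sum_{j=0}^2\frac{\tilde M_j^2}{M_{j+1}} .
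\label{CEF}
\end{equation}
Reduction modulo $\psi(m_0)=0$ shows that $\sum M_j/m_j=-7\sum M_j\simeq-8.919$. We also have $\sum m_j=-1$, $\prod m_j=1$ and $\sum M_jm_j=\sum M_j$. For $\beta=0$ these identities give
\begin{equation}
\kappa=\frac{2(7-4c-4c^2)}{7\lambda_2}.
\label{kap}
\end{equation}
The six ends of the three critical segments thus converge to six inequivalent fixed maps (Table~\ref{t2}).

On the middle segment, $CF>0$ at both ends $c_r=0$ and $c_l\simeq-0.109045$. This does not depend on $\beta$, while Eq.~(\ref{CEF}) gives
\begin{equation}
\kappa(c_r)=2+\tfrac{272}{7}\beta,\qquad \kappa(c_l)\simeq-2.111-36.75\,\beta .
\label{tune}
\end{equation}
Every real value of $\kappa$ therefore occurs, for every $N$.

We now show that $\kappa$ controls the laminar duration. Take a $C^3$ family of globally coupled maps near an end with $CF>0$. If $\lambda_2=-1$, replace $T$ by $T^2$, which leaves $\kappa$ unchanged and makes $B=0$. Rescale $X$ and $Y$ so that $C=F=1$. As parameters we use the value $\epsilon>0$ of $X'$ at the origin and the transversal derivative $1+\gamma$ there. We assume that the family unfolds the end point, so that the synchronous map depends only on $\epsilon$ and the coupling adjusts $\gamma$. The relevant eigenvalues $4$ and $2$ suggest the limit
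\begin{equation}
h\equiv\sqrt\epsilon\to0,\qquad \gamma/h\to\chi\in\mathbb R .
\end{equation}
Put $w^2=\epsilon+X^2+\sigma|Y|^2$, where $\sigma=1/(1-\kappa)$ if $\kappa<1$ and $\sigma=1$ otherwise. Taylor's formula gives
\begin{equation}
\begin{split}
X'&=X+\epsilon+X^2+|Y|^2+O(w^3),\\
Y'&=Y+(\gamma+\kappa X)Y+B(Y)+O(w^2|Y|).
\end{split}
\label{NF}
\end{equation}
Let $b=\max_{|Y|=1}|Y\cdot B(Y)|$. Note that $b=0$ if $N=2$ or $\lambda_2=-1$.

The laminar region is $U=\{|X|<r,\ |Y|<r\}$ with $r$ small and fixed. The laminar duration $l$ of a point is the number of iterates it takes to leave $U$. As in the 1D theory \cite{HHS}, we average over a prescribed reinjection density. This is a bounded continuous probability density $\rho(X,Y)$ on $U$ that is positive at some point $(X,0)$ with $X<0$. If $\kappa<0$ and moments other than the first are considered, we also require $\rho$ to vanish near the origin. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants independent of $\epsilon$.

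{\it Theorem 3.} Let $q>0$.

(a) Suppose that $\kappa<1$ and $b^2<4(1-\kappa)$, and put $\eta=d(1-\kappa)$. Then $\langle l^q\rangle$ is bounded for $q<\eta$, and $\langle l^q\rangle\asymp\ln(1/\epsilon)$ for $q=\eta$. For $q>\eta$,
\begin{equation}
\epsilon^{(q-\eta)/2}\,\langle l^q\rangle\to A\,\Phi_q(\chi).
\label{law}
\end{equation}
Both factors are finite and positive. The amplitude $A$ is independent of $q$ and $\chi$, and the function $\Phi_q$ depends only on the fixed map. If $b=0$ and $\eta<1$, then
\begin{equation}
\Phi_1(0)=\pi^{(d+1)/2}(1-\kappa)^{d/2}\,\frac{\Gamma[(1-\eta)/2]}{\Gamma(1+d\kappa/2)} .
\label{amp}
\end{equation}

(b) For any $b$, we have $\langle l^q\rangle\asymp\epsilon^{-q/2}$ if $\kappa>1$, and $\langle l^q\rangle=\epsilon^{-q/2+o(1)}$ if $\kappa=1$.

{\it Proof.} We write $\Delta$ for the change in one step and put $e=h+w^2$. All sums run over a piece of an orbit in $U$.

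(1) We first bound the number of steps. By Eq.~(\ref{NF}), $\Delta X\asymp w^2$, so $\sum w^2\lesssim1$. If $w\ge w_*$ along the piece, then $\Delta X\gtrsim X^2+w_*^2$. Hence $\Delta\arctan(X/w_*)\gtrsim w_*$, and the piece has $\lesssim1/w_*$ steps. In the same way, the number of steps with $|X|\ge x$ is $\lesssim1/x$ for $0<x\le r$. Since $w\ge h$, we obtain
\begin{equation}
l\lesssim1/h,\qquad \sum e\lesssim1 .
\label{clock}
\end{equation}

(2) In steps (2)--(6) we assume the hypotheses of (a). We show here that $|Y|/w^\kappa$ is nearly conserved. Using $1+\sigma\kappa=\sigma$, we find from Eq.~(\ref{NF})
\begin{equation}
\frac{w'}{w}=1+X+\sigma\frac{Y\cdot B}{w^2}+O(e),\qquad
Y'=(1+\kappa X)Y+O\big((|Y|+e)|Y|\big).
\label{ratios}
\end{equation}
Because $2\sqrt\sigma\,|X||Y|\le w^2$, it follows that
\[
\Delta\Big(\frac Xw\Big)=\frac{\epsilon+|Y|^2}{w}-\sigma\frac{X\,Y\cdot B}{w^3}+O(e)
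\ge\Big(1-\frac{b\sqrt\sigma}{2}\Big)\frac{|Y|^2}{w}-O(e).
\]
The coefficient on the right is positive by hypothesis, and $|X/w|\le1$. Summing, we get $\sum|Y|^2/w\lesssim1$. Next, using $X^2=w^2-\epsilon-\sigma|Y|^2$ and $\epsilon/w\le h$,
\[
\Delta\Big(\frac{X|Y|}{w^2}\Big)=(1+\kappa-2)\frac{X^2|Y|}{w^2}+O\Big(\frac{|Y|^2}{w}+e\Big)
=-(1-\kappa)|Y|+O\Big(\frac{|Y|^2}{w}+e\Big).
\]
Since $X|Y|/w^2$ is bounded, $\sum|Y|\lesssim1$. Equation (\ref{ratios}) also gives
\begin{equation}
\Delta(Y/w^\kappa)=O\big((|Y|+e)\,|Y|/w^\kappa\big).
\label{drift}
\end{equation}
These relative changes are small and have a bounded sum. With subscripts now denoting time, we conclude that
\begin{equation}
|Y_j|/w_j^\kappa\asymp|Y_0|/w_0^\kappa\qquad(0\le j\le l).
\label{inv}
\end{equation}

(3) We next bound $l$ on both sides. Since $w_j\gtrsim|Y_j|$, Eq.~(\ref{inv}) gives $w_j^{1-\kappa}\gtrsim|Y_0|/w_0^\kappa$. By step (1),
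\[
l\lesssim\min\big\{1/h,\ (w_0^\kappa/|Y_0|)^{1/(1-\kappa)}\big\}.
\]
If $\kappa<0$, this is $\lesssim|X_0|^{\kappa/(1-\kappa)}|Y_0|^{-1/(1-\kappa)}$, which is integrable over $U$. This settles the case $\kappa<0$, $q=1$. In all other cases $w_0^\kappa\lesssim1$ on the support of $\rho$, and there
\begin{equation}
l\lesssim1/w_*,\qquad w_*\equiv h+|Y_0|^{1/(1-\kappa)} .
\label{upper}
\end{equation}

For the reverse bound, choose a compact interval $J\subset(-r,0)$ such that $\rho\gtrsim1$ for $X_0\in J$ and small $|Y_0|$. For these initial points, Eq.~(\ref{inv}) gives $|Y_j|\lesssim(w_*/w_j)^{1-\kappa}w_j$. Fix a large $R$. As long as $X_j\le-Rw_*$, we have $|Y_j|\le|X_j|$ and $w_j\le2|X_j|$. The orbit therefore stays in $U$, and $1/|X_j|$ grows by $O(1)$ per step. Thus $l\gtrsim1/w_*$.

The integral of $w_*^{-q}$ over small $Y_0$ is bounded for $q<\eta$ and is $\asymp\ln(1/h)$ for $q=\eta$. This proves the first two claims of (a).

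(4) We now define the scaling function. In the variables $(X,Y)/h$, the map (\ref{NF}) is the identity plus $h$ times the field
\begin{equation}
\dot X=1+X^2+|Y|^2,\qquad \dot Y=(\chi+\kappa X)Y+B(Y),
\label{flow}
\end{equation}
up to an error $o(h)$ on bounded sets. Along this flow $dY/dX$ is bounded when $X$ is bounded, so $Y$ can be regarded as a function of $X\in\mathbb R$. Put $S=1+X^2$ and $Z=S^{-\kappa/2}Y$. Then
\[
\frac{dZ}{dX}=\frac{\chi Z+S^{\kappa/2}B(Z)-\kappa XS^{\kappa-1}|Z|^2Z}{S+S^\kappa|Z|^2}.
\]
For bounded $Z$, the right side and its $Z$ derivative are $O(|X|^{-2}+|X|^{\kappa-2}+|X|^{2\kappa-3})$. This is integrable at $X=-\infty$ because $\kappa<1$. Picard iteration gives a unique solution with $Z(-\infty)=y$, depending continuously on $y$. By Gronwall's inequality, solutions with $Z(-R)=y+o(1)$ converge to it as $R\to\infty$. We define its passage time and the scaling function by
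\begin{equation}
\tau(y)=\int_{-\infty}^{\infty}\frac{dX}{1+X^2+|Y(X)|^2}\in(0,\pi],\qquad
\Phi_q(\chi)=\int_{\mathbb R^d}\tau(y)^q\,dy .
\label{Phi}
\end{equation}

(5) We match this flow to the map. Let $\xi_j$ be the synchronous orbit of $x\in(-r,0)$ at $\epsilon=\gamma=0$. Put $\Omega_j=|\xi_j|^{-\kappa}\,\partial Y_j/\partial Y_0$, where the derivative is taken along that orbit and is a scalar by symmetry. Since $\Omega_{j+1}/\Omega_j=1+O(\xi_j^2)$ and $\sum\xi_j^2<\infty$, the sequence $\Omega_j$ has a limit $\Omega(x)>0$. We claim that, for fixed $x$ and $y$,
\begin{equation}
h\,l(x,h^{1-\kappa}y)\to\tau\big(\Omega(x)y\big).
\label{point}
\end{equation}

Put $Z_j=h^{\kappa-1}Y_j/w_j^\kappa$. It is bounded by Eq.~(\ref{inv}), and $Z_j\to\Omega_jy$ for each fixed $j$ as $h\to0$. Fix a large $R$, and let $n$ be the first time with $X_n>-Rh$. Before this time $|Y_j|\lesssim R^{\kappa-1}w_j$, so the orbit is in $U$ and $w_j=|X_j|[1+O(R^{-2}+R^{2\kappa-2})]$. Using $\Delta X\asymp X^2$, we find for the sums over $j_0\le j<n$
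\[
\sum w_j^2\lesssim|X_{j_0}|,\qquad \sum h\lesssim R^{-1},\qquad
\sum|Y_j|\lesssim h^{1-\kappa}\int_{Rh}^\infty s^{\kappa-2}ds\lesssim R^{\kappa-1}.
\]
Insert these bounds in Eq.~(\ref{drift}), and let first $h\to0$ and then $j_0\to\infty$. This gives $X_n/h\to-R$ and $Z_n=\Omega(x)y+O(R^{-1}+R^{\kappa-1})+o(1)$. At this time $Z_n$ agrees with the variable $Z$ of step (4) up to a factor $1+O(R^{2\kappa-2})$.

From time $n$ until $X/h$ reaches $R$, the Lemma with $L=1$ shows that the rescaled orbit follows the flow (\ref{flow}), each step taking time $h$. By step (1), the steps with $|X|\ge Rh$ contribute only $O(1/R)$ to $hl$. Letting $R\to\infty$ and using step (4) proves Eq.~(\ref{point}). For $x>0$, step (1) gives $hl\to0$.

(6) For $q>\eta$, the substitution $Y_0=h^{1-\kappa}y$ gives
\[
h^{q-\eta}\langle l^q\rangle=\iint\rho(x,h^{1-\kappa}y)\,\big[h\,l(x,h^{1-\kappa}y)\big]^q\,dy\,dx .
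\]
By Eq.~(\ref{upper}) the integrand is $\lesssim(1+|y|^{1/(1-\kappa)})^{-q}$, which is integrable. Dominated convergence yields Eq.~(\ref{law}) with
\[
A=\int_{-r}^0\rho(x,0)\,\Omega(x)^{-d}\,dx .
\]
Both factors are positive and their product is finite, so each is finite.

If $B=0$ and $\chi=0$, the flow (\ref{flow}) conserves $Y/w^\kappa$, where now $w^2=1+X^2+\sigma|Y|^2$. Hence $y=Y/w^\kappa$. At fixed $X$ this is a bijection with $dy=w^{-2-d\kappa}(1+X^2+|Y|^2)\,dY$. Equation (\ref{Phi}) becomes
\[
\Phi_1(0)=\iint(1+X^2+\sigma|Y|^2)^{-1-d\kappa/2}\,dX\,dY,
\]
and this standard integral equals Eq.~(\ref{amp}).

(7) Finally let $\kappa\ge1$. The upper bound in (b) is Eq.~(\ref{clock}). In the region $X\le-h$, $|Y|\le\nu|X|$ with $\nu\le1$, Eq.~(\ref{NF}) gives, uniformly in $\nu$,
\[
\Delta\ln(|Y|/|X|)=(1-\kappa)|X|+O(\nu|X|+e),\qquad \sum|X|\lesssim\ln(1/h).
\]
If $\kappa>1$ and $\nu$ is small, the ratio $|Y|/|X|$ grows at most by a bounded factor. All orbits with $X_0\in J$ and small $|Y_0|$ then stay in this region until $X>-h$, which takes $\gtrsim1/h$ steps. If $\kappa=1$, the factor is $\lesssim h^{-K\nu}$ with $K$ independent of $\nu$. The same conclusion then holds on a set of probability $\gtrsim h^{dK\nu}$, and $\nu$ is arbitrarily small. This proves (b). $\square$

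Under the hypotheses of Theorem 3, the exponent $\mu=\lim\ln\langle l\rangle/\ln(1/\epsilon)$ of the mean duration is therefore
\begin{equation}
\mu=\begin{cases}
0, & \kappa\le1-1/d,\\
[1-d(1-\kappa)]/2,\quad & 1-1/d<\kappa<1,\\
1/2, & \kappa\ge1 .
\end{cases}
\label{mu}
\end{equation}
The usual argument for $\mu=1/2$ notes that $\cR$ multiplies $\epsilon$ by $4$ and halves each duration. For $\kappa<1$, however, only a fraction $\asymp\epsilon^{\eta/2}$ of the reinjected orbits reaches the bottleneck of width $\sqrt\epsilon$. This fraction is also renormalized, by the factor $2^\eta$, which depends on the marginal parameter.

We return to the example (\ref{example}). For the linear coupling of Ref.~\cite{Kim1}, the end $c_r$ has $\kappa=2$ and $\mu=1/2$. The end $c_l$ has $\eta\simeq3.111\,d$, so its mean laminar duration stays bounded as $\epsilon\to0$. For two maps the first integer moment to diverge there is $\langle l^4\rangle\asymp\epsilon^{-(4-\eta)/2}$, with exponent about $0.44$. With the nonlinear term included, two maps at $c=0$ have
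\begin{equation}
\mu=1+\tfrac{136}{7}\beta\qquad\text{for}\quad-\tfrac7{136}<\beta<-\tfrac7{272}.
\end{equation}
At the end $c_l$ we have $b=0$ for every $N$. By Eqs.~(\ref{tune}) and (\ref{mu}), every exponent in $[0,1/2]$ is attained there for any number of maps.

Several ingredients of Theorem 3 have precedents. For $N=2$, the field (\ref{flow}) and its first integral at $\chi=0$ are familiar from the fold-Hopf and fold-flip bifurcations \cite{GH,KMV}. In complex dynamics, $\kappa-1$ is the invariant that decides whether the direction $Y=0$ attracts \cite{Hakim}. Return-time tails whose exponents depend on ratios of Taylor coefficients were obtained by Bruin and Terhesiu for neutral saddles \cite{BT}, without a bifurcation parameter. It is also known that the 1D exponent can be changed by changing the form of the reinjection density \cite{CMKim}. In Eq.~(\ref{mu}), by contrast, the density may be uniform, and the exponent is fixed by the local map.

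We close with the limits of Theorem 3. The density $\rho$ is an input, and we do not derive it from the dynamics of the bursts. Orbits reinjected exactly onto the synchronization line retain $\mu=1/2$, in agreement with Refs.~\cite{Kim1,Kim2}. The theorem concerns $z=2$ and $CF>0$, and it leaves open the ends with $N\ge3$, $\lambda_2=1$ and $b^2\ge4(1-\kappa)>0$. Theorems 1 and 2 are free of these restrictions.

\begin{table}[h]
\caption{Multiplicities of all nonzero eigenvalues of ${\cal L}$ for symmetric perturbations of two coupled maps with $z=2$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
fixed map & $4$ & $2$ & $1$ & $2^{2-k}$ $(k\ge3)$\\ \hline
$I$ & 1 & 1 & 1 & $\lceil k/2\rceil$\\
$E$ & 1 & 2 & 3 & $k+1$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The six ends of the period-3 critical segments for linear coupling $(\beta=0)$. The values of $c$ solve $\psi(2c)=-\lambda_2$, and the other entries follow from Eqs.~(\ref{CEF}), (\ref{kap}) and (\ref{mu}). A dash marks an end to which Theorem 3 does not apply.}
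\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$c$ & $\lambda_2$ & $\kappa$ & sign of $CF$ & $\mu$\\ \hline
$-1.7707$ & $1$ & $0.440$ & $-$ & ---\\
$-1.7222$ & $-1$ & $-0.579$ & $-$ & ---\\
$-0.1090$ & $-1$ & $-2.111$ & $+$ & $0$\\
$0$ & $1$ & $2$ & $+$ & $1/2$\\
$1.2707$ & $1$ & $-1.298$ & $-$ & ---\\
$1.3312$ & $-1$ & $1.547$ & $-$ & ---
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
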